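\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bff}{\mathbf f}
\newcommand{\bp}{\mathbf p}
\newcommand{\bfm}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Singular multilinear averages beyond $L^{1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the real analytic data for which an $n$-linear average over curves, $n\ge3$,
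obeys Lebesgue space bounds beyond those inherited from the bilinear case.
This answers a question of Christ and Zhou.
The proof uses entropy inequalities, trilinear smoothing, and a discretized sum-product theorem.
\end{abstract}

\maketitle

\section{Results}

Let $U\subset\R^2$ be open and connected, with points $z=(x,t)$.
Let $n\ge3$, let $\varphi_1,\dots,\varphi_n:U\to\R$ be real analytic, and put $\varphi_0(x,t)=x$.
Fix $0\le\eta\in C_0^\infty(U)$, not identically zero, and define
\begin{equation}
\cB(\bff)(x)=\int_\R\prod_{j=1}^n f_j(\varphi_j(x,t))\,\eta(x,t)\,dt,
\qquad \bff=(f_1,\dots,f_n).
\end{equation}
The leading case is $\varphi_j(x,t)=x+\gamma_j(t)$, where $\gamma$ is a real analytic curve in $\R^n$
defined on an open interval $I_0$. Then $\cB$ is a localization of the operator $B_1$, where
\begin{equation}
B_r(\bff)(x)=\int_\R\prod_{j=1}^n f_j(x+r\gamma_j(t))\,\eta_0(t)\,dt
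\end{equation}
and $0\le \eta_0\in C_0^\infty(I_0)$, $\eta_0\not\equiv0$.
The corresponding lacunary maximal function is $\cM(\bff)=\sup_{r\in2^\Z}|B_r(\bff)|$.
One assumption is in force throughout.

\medskip
\noindent{\bf Transversality hypothesis.}\
For $0\le i<j\le n$, the vectors $\nabla\varphi_i,\nabla\varphi_j$ are linearly independent at each point of $U$.
\medskip

For curves, this says that $0,\gamma_1'(t),\dots,\gamma_n'(t)$ are distinct for each $t\in I_0$.

For $\bp\in[1,\infty]^n$ write $L^\bp=L^{p_1}\times\dots\times L^{p_n}$ and
\[ \Sigma(\bp)=\sum_{j=1}^n p_j^{-1},\qquad q(\bp)=1/\Sigma(\bp). \]
If two of the $f_j$ are in $L^1$ and the rest are bounded, a change of variables shows that $\cB(\bff)\in L^1$.
By interpolation, and because $\eta$ has compact support,
\begin{equation}\label{elementary}
\cB:L^\bp\to L^q\quad\text{ whenever $\Sigma(\bp)\le2$ and $0<q\le1$.}
\end{equation}
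For $B_1$ this leads to bounds $L^\bp\to L^{q(\bp)}$ in the range $q(\bp)\ge\frac12$.
Christ and Zhou \cite[\S2.1]{CZ} asked whether more is true when $n\ge3$.
Indicator functions of short intervals show that nothing more is true for $q=1$.

The answer for $q<1$ is expressed through classical invariants of webs.
Let $\partial_1,\partial_2$ be the vector fields on $U$ dual to $d\varphi_1,d\varphi_2$.
For $j\in\{0,3,\dots,n\}$ define
\begin{equation}
R_j=\frac{\partial_2\varphi_j}{\partial_1\varphi_j},\qquad
\theta_j=\frac{R_j}{R_3},\qquad
\kappa=\partial_1\partial_2\log|R_3|.
\end{equation}
Thus $\theta_j$ is a cross ratio of the directions of $\nabla\varphi_1,\nabla\varphi_2,\nabla\varphi_3,\nabla\varphi_j$,
and $\theta_3\equiv1$.
Up to a nonvanishing factor, $\kappa$ is the Blaschke curvature of $(\varphi_1,\varphi_2,\varphi_3)$.
A pairwise transverse triple is called \emph{curved} if its curvature is not identically zero.

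\medskip
\noindent{\bf Condition A.}\ $\kappa\not\equiv0$.
\newline{\bf Condition B.}\ At least one of $\theta_4,\dots,\theta_n$ is nonconstant.
\newline{\bf Condition C.}\ $\theta_0,\theta_4,\dots,\theta_n$ are all constant, and
$\theta_0$ belongs to the field $\Q(\theta_4,\dots,\theta_n)$.
\medskip

When $n=3$, Condition B never holds and the field in Condition C is $\Q$. Here is the main result.

\begin{theorem}\label{thm:main}
{\rm (i)} Suppose that at least one of Conditions A, B, C holds.
Let $0<q<1$, and let $\bp^0\in(1,\infty)^n$ satisfy $\Sigma(\bp^0)=2$.
Then $\cB$ is bounded from $L^\bp$ to $L^q$ for all $\bp$ in a neighborhood of $\bp^0$.
In particular, it is bounded for some $\bp$ with $\Sigma(\bp)>2$.

\noindent{\rm (ii)} Suppose that none of the three conditions holds. Let $0<q\le1$ and $\bp\in[1,\infty]^n$.
Then $\cB$ is bounded from $L^\bp$ to $L^q$ if and only if $\Sigma(\bp)\le2$.
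\end{theorem}

The bilinear theory \cite{CZ} might suggest that in the presence of curvature, all exponents $p_j>1$ are allowed.
That is false.

\begin{theorem}\label{thm:barrier}
{\rm (i)} Suppose that $\theta_0$ is not a rational constant.
If $\cB$ is bounded from $L^\bp$ to $L^q$ for some $q>0$, then
\begin{equation}\label{barrier}
\frac1{p_1}+\frac1{p_2}+\frac3{p_3}\le4,
\end{equation}
and the same holds after any permutation of $p_1,p_2,p_3$.
In particular $p_1^{-1}+p_2^{-1}+p_3^{-1}\le\frac{12}5$.

\noindent{\rm (ii)} Suppose that $n\ge4$ and that the functions $\theta_0,\theta_4,\dots,\theta_n$ are algebraically independent over $\R$.
If $\cB$ is bounded from $L^\bp$ to $L^{q(\bp)}$, then $q(\bp)\ge\frac14$.
\end{theorem}

For $n=3$, part (i) shows that \eqref{elementary} is the whole truth as soon as one $p_j$ equals $1$.
Part (ii) gives an obstruction that does not recede as $n$ grows.

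\begin{corollary}\label{cor:curves}
Let $n=3$. Suppose that there is no $0\ne b\in\R^3$ for which either
\[ \sum_j b_je^{a\gamma_j}\equiv0\ \text{ for some real $a\ne0$,}
\qquad\text{or}\qquad \sum_jb_j=0\ \text{ and }\ \sum_jb_j\gamma_j'\equiv0. \]
Then $B_1$ maps $L^p\times L^p\times L^p$ boundedly to $L^{p/3}(\R)$ for some $p<\frac32$.
It does so for no $p\in[1,\frac54)$, unless
\[ \theta_0=\frac{\gamma_1'(\gamma_3'-\gamma_2')}{\gamma_2'(\gamma_3'-\gamma_1')} \]
is a rational constant.
\end{corollary}

On any arc where transversality holds, both conclusions apply to $(t,t^2,t^3)$ and to $(\cos t,\sin t,\cos t+\sin t)$.
For $(\cos t,\sin t,\frac12(\cos t+\sin t))$, on the other hand, $q=\frac12$ is optimal.
Condition C produces gains that cannot be seen with three functions.
For the line $t(1,-1,\sqrt2,\sqrt3)$ one has $\theta_0=-(3+2\sqrt2)$,
while $\theta_4=(2-\sqrt3)(3+2\sqrt2)$ generates $\Q(\sqrt2,\sqrt3)$.
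So this quadrilinear operator is bounded for some $q<\frac12$, although none of its four trilinear suboperators is.

Christ \cite{elementary} found the dichotomy between rational and irrational $\alpha$ for the lines $t(1,-1,\alpha)$.
That is the linear case of Theorem~\ref{thm:main} with $n=3$.
It is closely tied to the arithmetic approach to the Kakeya problem of Bourgain \cite{Bkakeya} and of Katz and Tao \cite{KT}.
For singular integrals along the moment curve, Hu and Lie \cite{HL} obtained trilinear bounds in the range $q>\frac12$;
see \cite{GLZ} for more functions.

The earlier work closest to Conditions A and B is that of Raz and Zahl \cite{RZ},
which descends from Bourgain's discretized sum-product and projection theorems \cite{Bproj}.
They show that a nonconcentrated union of $\delta$-squares cannot have nearly minimal images
under all the maps of a nonparallelizable web.
We use one of their theorems, stated in \S\ref{sec:curved}.
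A Lebesgue norm inequality concerns arbitrary measurable sets, which come with neither a scale $\delta$ nor a nonconcentration property.
We obtain the scale from the trilinear smoothing inequality of \cite{trilinear}, \cite{CZ}, and nonconcentration from the assumption $q<1$.
An entropy argument, Lemma~\ref{lemma:field}, treats Condition C and reduces Condition B to the case of a curved triple.

The bounds pass to $\cM$ whenever a smoothing inequality is available.
Let $\cR$ be the set of all $(p_1^{-1},p_2^{-1},p_3^{-1})\in[0,1]^3$ for which $B_1$ maps $L^\bp$ boundedly to $L^{q(\bp)}$.
Denote by $W^{r,\sigma}$ the $L^r$ Sobolev space of order $\sigma$.

\begin{theorem}\label{thm:maximal}
Let $n=3$. Assume that for each $\zeta\in C_0^\infty(\R)$ there are $r,C<\infty$ and $\sigma<0$ such that
\begin{equation}\label{smoothinghyp}
\norm{\zeta B_1(\bff)}_1\le C\prod_{j=1}^3\norm{f_j}_{W^{r,\sigma}}.
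\end{equation}
Then $\cM$ maps $L^\bp$ boundedly to $L^{q(\bp)}$ throughout the interior of $\cR$,
and this range includes exponents with $q(\bp)<\frac12$.
\end{theorem}

Christ \cite{quadrilinear} proved inequalities of the form \eqref{smoothinghyp}
under a nonresonance hypothesis and some auxiliary hypotheses.
We do not prove \eqref{smoothinghyp} here, and it is used only in Theorem~\ref{thm:maximal}.
Nor do we find the optimal exponents in part (i) of Theorem~\ref{thm:main}.
The gain is not explicit, and we do not know whether $\frac54$ is the true threshold for any curve in Corollary~\ref{cor:curves}.

\section{Necessary conditions}\label{sec:necessary}

\subsection{Flat coordinates}

\begin{lemma}\label{lemma:flat}
Suppose that $\kappa\equiv0$. Near each point of $U$ there are analytic coordinates $(u,v)$,
with $u$ a function of $\varphi_1$ and $v$ a function of $\varphi_2$,
such that $d\varphi_j$ is a nonzero multiple of $du+\theta_j\,dv$ for each $j\in\{0,3,\dots,n\}$.
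If $\theta_j$ is constant, then $\varphi_j$ is locally the composition of $u+\theta_jv$ with a diffeomorphism.
\end{lemma}

\begin{proof}
Locally $R_3=b(\varphi_2)/a(\varphi_1)$ with $a,b$ analytic and nonvanishing.
Take $du=a(\varphi_1)\,d\varphi_1$ and $dv=b(\varphi_2)\,d\varphi_2$.
Then $d\varphi_j$ is proportional to $d\varphi_1+R_j\,d\varphi_2=a^{-1}(du+\theta_j\,dv)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

Here $\kappa\equiv0$, the functions $\theta_3,\dots,\theta_n$ are constant,
and $\theta_0$ is not a constant in the field that they generate.
In view of \eqref{elementary}, we need only show that boundedness implies $\Sigma(\bp)\le2$.
We use polynomials in the $\theta_j$ to build nearly invariant sets, as is done for finite sets in \cite{KL}.

Let $V$ be a small square in the coordinates of Lemma~\ref{lemma:flat} on which $\eta$ has a positive lower bound.
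Let $\Lambda_M\subset\R$ be the additive group generated by the monomials of degree at most $M$ in $\theta_3,\dots,\theta_n$.
It is free, of rank $1\le d_M\le(M+1)^n$. Hence
\begin{equation}\label{folner} \inf_M d_{M+1}/d_M\le1. \end{equation}
Fix a basis of each $\Lambda_M$. For large $\lambda$ and small $\sigma>0$ put
\[ S_M(\sigma)=\{s\in\R:\dist(\lambda\xi s,\Z)\le\sigma\text{ for each basis element $\xi$ of $\Lambda_M$}\}. \]
We have $\theta_j\Lambda_M\subset\Lambda_{M+1}$ for $j\ge3$. Therefore if $u\in S_M(\sigma)$ and $v\in S_{M+1}(\sigma)$, then
$u$, $v$, and all $u+\theta_jv$ with $j\ge3$ lie in $S_M(C_M\sigma)$.

Choose indicator functions $f_j$, supported in $\varphi_j(V)$, so that on $V$, $f_j\circ\varphi_j=1$
exactly when the $j$-th of these linear forms lies in $S_M(C_M\sigma)$. By Weyl's criterion,
\[ \limsup_{\lambda\to\infty}\norm{f_j}_1\le C_M\sigma^{d_M}. \]

Since $\partial_t\varphi_0=0$, we have $\partial_tu=-\theta_0\partial_tv$ and $\partial_tv\ne0$.
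For $0\ne(\xi,\xi')\in\Lambda_M\times\Lambda_{M+1}$,
\[ \partial_t(\xi u+\xi'v)=(\xi'-\xi\theta_0)\,\partial_tv. \]
This analytic function is not identically zero, so it is nonzero almost everywhere.
Put $V_x=\{t:(x,t)\in V\}$. For almost every $x$, the Riemann-Lebesgue lemma now gives
$\int_{V_x}e^{2\pi i\lambda(\xi u+\xi'v)}\,dt\to0$ for all such pairs.
By Weyl's criterion again,
\[ \liminf_{\lambda\to\infty}\cB(\bff)(x)\ge c\,\sigma^{d_M+d_{M+1}}|V_x|. \]
If $\cB:L^\bp\to L^q$ is bounded, Fatou's lemma yields $\sigma^{d_M+d_{M+1}}\le C_M\sigma^{d_M\Sigma(\bp)}$.
Let $\sigma\to0$ and use \e eqref_placeholder
\end{document}
```

The file above broke off in Section 2. The complete paper follows.

```latex
\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
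\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bff}{\mathbf f}
\newcommand{\bp}{\mathbf p}
\newcommand{\bfm}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Singular multilinear averages beyond $L^{1/2}$}

\begin{abstract}
We characterize the real analytic data for which an $n$-linear average over curves, $n\ge3$,
obeys Lebesgue space bounds beyond those inherited from the bilinear case.
This answers a question of Christ and Zhou.
The proof uses entropy inequalities, trilinear smoothing, and a discretized sum-product theorem.
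\end{abstract}

\maketitle

\section{Results}

Let $U\subset\R^2$ be open and connected, with points $z=(x,t)$.
Let $n\ge3$, let $\varphi_1,\dots,\varphi_n:U\to\R$ be real analytic, and put $\varphi_0(x,t)=x$.
Fix $0\le\eta\in C_0^\infty(U)$, not identically zero, and define
\begin{equation}
\cB(\bff)(x)=\int_\R\prod_{j=1}^n f_j(\varphi_j(x,t))\,\eta(x,t)\,dt,
\qquad \bff=(f_1,\dots,f_n).
\end{equation}
The leading case is $\varphi_j(x,t)=x+\gamma_j(t)$, where $\gamma$ is a real analytic curve in $\R^n$
defined on an open interval $I_0$. Then $\cB$ is a localization of the operator $B_1$, where
\begin{equation}
B_r(\bff)(x)=\int_\R\prod_{j=1}^n f_j(x+r\gamma_j(t))\,\eta_0(t)\,dt
\end{equation}
and $0\le \eta_0\in C_0^\infty(I_0)$, $\eta_0\not\equiv0$.
The corresponding lacunary maximal function is $\cM(\bff)=\sup_{r\in2^\Z}|B_r(\bff)|$.
One assumption is in force throughout.

\medskip
\noindent{\bf Transversality hypothesis.}\
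For $0\le i<j\le n$, the vectors $\nabla\varphi_i,\nabla\varphi_j$ are linearly independent at each point of $U$.
\medskip

For curves, this says that $0,\gamma_1'(t),\dots,\gamma_n'(t)$ are distinct for each $t\in I_0$.

For $\bp\in[1,\infty]^n$ write $L^\bp=L^{p_1}\times\dots\times L^{p_n}$ and
\[ \Sigma(\bp)=\sum_{j=1}^n p_j^{-1},\qquad q(\bp)=1/\Sigma(\bp). \]
If two of the $f_j$ are in $L^1$ and the rest are bounded, a change of variables shows that $\cB(\bff)\in L^1$.
By interpolation, and because $\eta$ has compact support,
\begin{equation}\label{basic}
\cB:L^\bp\to L^q\quad\text{ whenever $\Sigma(\bp)\le2$ and $0<q\le1$.}
\end{equation}
For $B_1$ this leads to bounds $L^\bp\to L^{q(\bp)}$ in the range $q(\bp)\ge\frac12$.
Christ and Zhou \cite[\S2.1]{CZ} asked whether more is true when $n\ge3$.
Indicator functions of short intervals show that nothing more is true for $q=1$.

The answer for $q<1$ is expressed through classical invariants of webs.
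Let $\partial_1,\partial_2$ be the vector fields on $U$ dual to $d\varphi_1,d\varphi_2$.
For $j\in\{0,3,\dots,n\}$ define
\begin{equation}
R_j=\frac{\partial_2\varphi_j}{\partial_1\varphi_j},\qquad
\theta_j=\frac{R_j}{R_3},\qquad
\kappa=\partial_1\partial_2\log|R_3|.
\end{equation}
Thus $\theta_j$ is a cross ratio of the directions of $\nabla\varphi_1,\nabla\varphi_2,\nabla\varphi_3,\nabla\varphi_j$,
and $\theta_3\equiv1$.
Up to a nonvanishing factor, $\kappa$ is the Blaschke curvature of $(\varphi_1,\varphi_2,\varphi_3)$.
A pairwise transverse triple is called \emph{curved} if its curvature is not identically zero.

\medskip
\noindent{\bf Condition A.}\ $\kappa\not\equiv0$.
\newline{\bf Condition B.}\ At least one of $\theta_4,\dots,\theta_n$ is nonconstant.
\newline{\bf Condition C.}\ $\theta_0,\theta_4,\dots,\theta_n$ are all constant, and
$\theta_0$ belongs to the field $\Q(\theta_4,\dots,\theta_n)$.
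\medskip

When $n=3$, Condition B never holds and the field in Condition C is $\Q$. Here is the main result.

\begin{theorem}\label{thm:main}
{\rm (i)} Suppose that at least one of Conditions A, B, C holds.
Let $0<q<1$, and let $\bp^0\in(1,\infty)^n$ satisfy $\Sigma(\bp^0)=2$.
Then $\cB$ is bounded from $L^\bp$ to $L^q$ for all $\bp$ in a neighborhood of $\bp^0$.
In particular, it is bounded for some $\bp$ with $\Sigma(\bp)>2$.

\noindent{\rm (ii)} Suppose that none of the three conditions holds. Let $0<q\le1$ and $\bp\in[1,\infty]^n$.
Then $\cB$ is bounded from $L^\bp$ to $L^q$ if and only if $\Sigma(\bp)\le2$.
\end{theorem}

The bilinear theory \cite{CZ} might suggest that in the presence of curvature, all exponents $p_j>1$ are allowed.
That is false.

\begin{theorem}\label{thm:barrier}
{\rm (i)} Suppose that $\theta_0$ is not a rational constant.
If $\cB$ is bounded from $L^\bp$ to $L^q$ for some $q>0$, then
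\begin{equation}\label{barrier}
\frac1{p_1}+\frac1{p_2}+\frac3{p_3}\le4,
\end{equation}
and the same holds after any permutation of $p_1,p_2,p_3$.
In particular $p_1^{-1}+p_2^{-1}+p_3^{-1}\le\frac{12}5$.

\noindent{\rm (ii)} Suppose that $n\ge4$ and that the functions $\theta_0,\theta_4,\dots,\theta_n$ are algebraically independent over $\R$.
If $\cB$ is bounded from $L^\bp$ to $L^{q(\bp)}$, then $q(\bp)\ge\frac14$.
\end{theorem}

When $n=3$ and part (i) applies, \eqref{basic} cannot be improved if one $p_j$ equals $1$.
Part (ii) gives an obstruction that does not recede as $n$ grows.

\begin{corollary}\label{cor:curves}
Let $n=3$. Suppose that there is no $0\ne b\in\R^3$ for which either
\[ \sum_j b_je^{a\gamma_j}\equiv0\ \text{ for some real $a\ne0$,}
\qquad\text{or}\qquad \sum_jb_j=0\ \text{ and }\ \sum_jb_j\gamma_j'\equiv0. \]
Then $B_1$ maps $L^p\times L^p\times L^p$ boundedly to $L^{p/3}(\R)$ for some $p<\frac32$.
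It does so for no $p\in[1,\frac54)$, unless
\[ \theta_0=\frac{\gamma_1'(\gamma_3'-\gamma_2')}{\gamma_2'(\gamma_3'-\gamma_1')} \]
is a rational constant.
\end{corollary}

On any arc where transversality holds, both conclusions apply to $(t,t^2,t^3)$ and to $(\cos t,\sin t,\cos t+\sin t)$.
For $(\cos t,\sin t,\frac12(\cos t+\sin t))$, on the other hand, $q=\frac12$ is optimal.
Condition C produces gains that cannot be seen with three functions.
For the line $t(1,-1,\sqrt2,\sqrt3)$ one has $\theta_0=-(3+2\sqrt2)$,
while $\theta_4=(2-\sqrt3)(3+2\sqrt2)$ generates $\Q(\sqrt2,\sqrt3)$.
So this quadrilinear operator is bounded for some $q<\frac12$, although none of its four trilinear suboperators is.

Christ \cite{elementary} found the dichotomy between rational and irrational $\alpha$ for the lines $t(1,-1,\alpha)$.
That is the linear case of Theorem~\ref{thm:main} with $n=3$.
It is closely tied to the arithmetic approach to the Kakeya problem of Bourgain \cite{Bkakeya} and of Katz and Tao \cite{KT}.
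For singular integrals along the moment curve, Hu and Lie \cite{HL} obtained trilinear bounds with $q>\frac12$;
see \cite{GLZ} for more functions.

The earlier work closest to Conditions A and B is that of Raz and Zahl \cite{RZ},
which descends from Bourgain's discretized sum-product and projection theorems \cite{Bproj}.
They show that a nonconcentrated union of $\delta$-squares cannot have nearly minimal images
under all the maps of a nonparallelizable web.
We use one of their theorems, stated in \S\ref{sec:curved}.
A Lebesgue norm inequality concerns arbitrary measurable sets, which come with neither a scale $\delta$ nor a nonconcentration property.
We obtain the scale from the trilinear smoothing inequality of \cite{trilinear}, \cite{CZ}, and nonconcentration from the assumption $q<1$.
An entropy argument, Lemma~\ref{lemma:field}, treats Condition C and reduces Condition B to the case of a curved triple.

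The bounds pass to $\cM$ whenever a smoothing inequality is available.
For $n=3$, let $\cR$ be the set of all $(p_1^{-1},p_2^{-1},p_3^{-1})\in[0,1]^3$ for which $B_1$ maps $L^\bp$ boundedly to $L^{q(\bp)}$.
Denote by $W^{r,\sigma}$ the $L^r$ Sobolev space of order $\sigma$.

\begin{theorem}\label{thm:maximal}
Let $n=3$. Assume that for each $\zeta\in C_0^\infty(\R)$ there are $r,C<\infty$ and $\sigma<0$ such that
\begin{equation}\label{smoothinghyp}
\norm{\zeta B_1(\bff)}_1\le C\prod_{j=1}^3\norm{f_j}_{W^{r,\sigma}}.
\end{equation}
Then $\cM$ maps $L^\bp$ boundedly to $L^{q(\bp)}$ throughout the interior of $\cR$,
and this range includes exponents with $q(\bp)<\frac12$.
\end{theorem}

Christ \cite{quadrilinear} proved inequalities of the form \eqref{smoothinghyp}
under a nonresonance hypothesis and some auxiliary hypotheses.
We do not prove \eqref{smoothinghyp} here, and it is used only in Theorem~\ref{thm:maximal}.
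Nor do we find the optimal exponents in part (i) of Theorem~\ref{thm:main}.
The gain is not explicit, and we do not know whether $\frac54$ is the true threshold for any curve in Corollary~\ref{cor:curves}.

\section{Necessary conditions}

\subsection{Flat coordinates}

\begin{lemma}\label{lemma:flat}
Suppose that $\kappa\equiv0$. Near each point of $U$ there are analytic coordinates $(u,v)$,
with $u$ a function of $\varphi_1$ and $v$ a function of $\varphi_2$,
such that $d\varphi_j$ is a nonzero multiple of $du+\theta_j\,dv$ for each $j\in\{0,3,\dots,n\}$.
If $\theta_j$ is constant, then $\varphi_j$ is locally the composition of $u+\theta_jv$ with a diffeomorphism.
\end{lemma}

\begin{proof}
Locally $R_3=b(\varphi_2)/a(\varphi_1)$ with $a,b$ analytic and nonvanishing.
Take $du=a(\varphi_1)\,d\varphi_1$ and $dv=b(\varphi_2)\,d\varphi_2$.
Then $d\varphi_j$ is proportional to $d\varphi_1+R_j\,d\varphi_2=a^{-1}(du+\theta_j\,dv)$.
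\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

Here $\kappa\equiv0$, the functions $\theta_3,\dots,\theta_n$ are constant,
and $\theta_0$ is not a constant in the field that they generate.
In view of \eqref{basic}, we need only show that boundedness implies $\Sigma(\bp)\le2$.
We use polynomials in the $\theta_j$ to build nearly invariant sets, as is done for finite sets in \cite{KL}.

Let $V$ be a small square in the coordinates of Lemma~\ref{lemma:flat} on which $\eta$ has a positive lower bound.
Let $\Lambda_M\subset\R$ be the additive group generated by the monomials of degree at most $M$ in $\theta_3,\dots,\theta_n$.
It is free, of rank $1\le d_M\le(M+1)^n$. Hence
\begin{equation}\label{folner} \inf_M d_{M+1}/d_M\le1. \end{equation}
Fix a basis of each $\Lambda_M$. For large $\lambda$ and small $\sigma>0$ put
\[ S_M(\sigma)=\{s\in\R:\dist(\lambda\xi s,\Z)\le\sigma\text{ for each basis element $\xi$ of $\Lambda_M$}\}. \]
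We have $\theta_j\Lambda_M\subset\Lambda_{M+1}$ for $j\ge3$. Therefore if $u\in S_M(\sigma)$ and $v\in S_{M+1}(\sigma)$, then
$u$, $v$, and all $u+\theta_jv$ with $j\ge3$ lie in $S_M(C_M\sigma)$.

Choose indicator functions $f_j$, supported in $\varphi_j(V)$, so that on $V$, $f_j\circ\varphi_j=1$
exactly when the $j$-th of these linear forms lies in $S_M(C_M\sigma)$. By Weyl's criterion,
\[ \limsup_{\lambda\to\infty}\norm{f_j}_1\le C'_M\sigma^{d_M}. \]

Since $\partial_t\varphi_0=0$, we have $\partial_tu=-\theta_0\partial_tv$ and $\partial_tv\ne0$.
For $0\ne(\xi,\xi')\in\Lambda_M\times\Lambda_{M+1}$,
\[ \partial_t(\xi u+\xi'v)=(\xi'-\xi\theta_0)\,\partial_tv. \]
This analytic function is not identically zero, so it is nonzero almost everywhere.
Put $V_x=\{t:(x,t)\in V\}$. For almost every $x$, the Riemann-Lebesgue lemma now gives
$\int_{V_x}e^{2\pi i\lambda(\xi u+\xi'v)}\,dt\to0$ for all such pairs.
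By Weyl's criterion again,
\[ \liminf_{\lambda\to\infty}\cB(\bff)(x)\ge c\,\sigma^{d_M+d_{M+1}}|V_x|. \]
If $\cB:L^\bp\to L^q$ is bounded, Fatou's lemma yields $\sigma^{d_M+d_{M+1}}\le C''_M\sigma^{d_M\Sigma(\bp)}$.
Letting $\sigma\to0$ gives $\Sigma(\bp)\le1+d_{M+1}/d_M$, and \eqref{folner} finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:barrier}(i)}

Permuting the indices $1,2,3$ changes $\theta_0$ by a M\"obius transformation with integer coefficients.
So it suffices to prove \eqref{barrier}.
For $j\ge4$ take $f_j$ to be the indicator function of a fixed large interval.
The example exploits the fact that every triple is flat to first order along a whole level curve of $\varphi_3$.

There is a point at which $\eta>0$ and $\theta_0$ is irrational.
On the level curve $\{\varphi_3=c_0\}$ through it, choose a short compact arc $\Gamma\subset\{\eta>0\}$ along which
$\theta_0$ either is an irrational constant or has nonvanishing derivative.
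Each of $x,\varphi_1,\varphi_2$ is a regular parameter on $\Gamma$.
At points of $\Gamma$ write $d\varphi_3=a\,d\varphi_1+b\,d\varphi_2$,
regarding $a$ as a function of $\varphi_1$ and $b$ as a function of $\varphi_2$.
Near $\Gamma$ define $u,v$ by $du=a(\varphi_1)\,d\varphi_1$ and $dv=b(\varphi_2)\,d\varphi_2$, and put $w=u+v$.
Then $dw=d\varphi_3$ at each point of $\Gamma$. With a suitable constant of integration, $w=0$ on $\Gamma$ and
\begin{equation}\label{strip1} \varphi_3-c_0=w+O(w^2). \end{equation}
For $x\in\varphi_0(\Gamma)$, let $z_x\in\Gamma$ have first coordinate $x$, and parametrize the vertical line through $z_x$ by $w$.
Its tangent at $z_x$ satisfies $du+\theta_0\,dv=0$. Thus along this line
\begin{equation}\label{strip2}
u=u(z_x)+\omega(x)w+O(w^2),\qquad \omega(x)=\frac{\theta_0(z_x)}{\theta_0(z_x)-1}.
\end{equation}

Let $N$ be a large integer. Call $x$ \emph{good} if $|\omega(x)-l/m|\le(mN)^{-1}$
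for some reduced fraction $l/m$ with $N/8\le m\le N$.
For infinitely many $N$, the good $x$ form a set of measure $\gtrsim1$.
Indeed, if $\omega$ is an irrational constant, take $N$ to be the denominator of a convergent.
Otherwise $\omega$ is a diffeomorphism onto an interval $J$.
Dirichlet's theorem provides such a fraction with $m\le N$ for each point of $J$,
and the points admitting one with $m<N/8$ have measure at most
\[ \sum_{m<N/8}(m|J|+3)\frac2{mN}\le\tfrac14|J|+O(N^{-1}\log N). \]

Put $E=\{s:\dist(s,N^{-3}\Z)\le C_*N^{-4}\}$, with $C_*$ a large constant.
Define $f_1,f_2$, supported in fixed intervals, by
$f_1\circ\varphi_1=\one_E(u)$ and $f_2\circ\varphi_2=\one_E(v)$ near $\Gamma$.
Define $f_3(c_0+s)=\one_E(s)\one_{|s|\le2N^{-2}}$. Then
\[ \norm{f_1}_1+\norm{f_2}_1\lesssim N^{-1},\qquad\norm{f_3}_1\lesssim N^{-3}. \]
If $x$ is good, there is an integer $0\le k<m$ with
$\dist(N^3u(z_x)+k\omega(x),\Z)\le9/N$.
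Suppose that $|w-kN^{-3}|\le N^{-4}$. Then $|w|\le N^{-2}$, and by \eqref{strip1} and \eqref{strip2},
each of $u$, $v=w-u$, and $\varphi_3-c_0$ is within $O(N^{-4})$ of $N^{-3}\Z$.
Hence $\cB(\bff)(x)\gtrsim N^{-4}$ for all good $x$. Boundedness implies that
$N^{-4}\lesssim N^{-1/p_1-1/p_2-3/p_3}$ for infinitely many $N$. \qed

\subsection{Proof of Theorem~\ref{thm:barrier}(ii)}

We use a theorem of Kleinbock and Margulis \cite{KM}.
Let $1,g_1,\dots,g_m$ be real analytic on a connected open set and linearly independent over $\R$.
Then for almost every $z$ and every $\tau>0$ there is $c>0$ such that
$|a_0+\sum_ia_ig_i(z)|\ge c\max_i|a_i|^{-m-\tau}$ for all $0\ne a\in\Z^{m+1}$.

Let $\xi$ range over the monomials of degree at most $M$ in $\theta_4,\dots,\theta_n$.
Let $d$ be their number, and let $d'$ be the corresponding number for $M+1$.
The $2d$ functions $\xi,\theta_0\xi$ are linearly independent.
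Apply the theorem to them with $\tau=1$, at a point $z$ where $\eta(z)>0$, and put
\[ A=\Big\{\sum_\xi a_\xi\,\xi(z):a_\xi\in\Z,\ |a_\xi|\le N\Big\}. \]
Then $A+\theta_0(z)A$ consists of $(2N+1)^{2d}$ points that are $cN^{-2d}$-separated,
whereas $A$ and $A+\theta_j(z)A$ have $O(N^{d'})$ points for $j\ge3$.

Choose affine coordinates $(u,v)$ centered at $z$ in which the differentials at $z$ of
$\varphi_1,\varphi_2,\varphi_j$ are proportional to $du$, $dv$, $du+\theta_j(z)\,dv$, respectively.
Let $G=N^{-2d-3}(A\times A)$ and $\delta=N^{-4d-4}$.
On $G$, each $\varphi_j$ differs from its linearization by $O(\delta)$.
So $\varphi_0(G)$ has at least $N^{2d}$ points that are $cN\delta$-separated, while for $j\ge1$
the $C\delta$-neighborhood of $\varphi_j(G)$ has measure $O(N^{d'}\delta)$.
Let $f_j$ be the indicator function of this neighborhood.
Then $\cB(\bff)\gtrsim\delta$ on a set of measure $\gtrsim N^{2d}\delta$.
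With $q=q(\bp)$, boundedness forces $(2d-d')/q\le4d+4$.
Finally, $d\to\infty$ and $d'/d\to1$ as $M\to\infty$. \qed

\section{Entropy and some reductions}

We turn to Theorem~\ref{thm:main}(i).
Denote differential entropy by $h$ and mutual information by $I$.

Let $V\subset U$ be a closed disc so small that each $(\varphi_i,\varphi_j)$ is a coordinate system near $V$.
Call a measurable set $\Omega\subset V$ of positive measure \emph{admissible}
if all its nonempty vertical sections have the same length.
Let $F=\varphi_0(\Omega)$ and let $Z$ be uniformly distributed on $\Omega$. Then
\[ h(Z)=\log|\Omega|,\qquad h(\varphi_0(Z))=\log|F|. \]
Put $\Delta_{ij}=h(\varphi_i(Z))+h(\varphi_j(Z))-h(Z)$.
By subadditivity of entropy and a change of variables, $\Delta_{ij}\ge-C$. Also $-\log|F|\ge-C$. Define
\begin{equation}\label{defeps}
\eps=\eps(\Omega)=C_1-\log|F|+\sum_{1\le i<j\le n}\Delta_{ij},
\end{equation}
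where $C_1$ is so large that $\eps\ge1$, $\eps\ge-\log|F|$, and $\eps\ge\Delta_{ij}$ for all $i,j\ge1$.
From now on, constants are independent of $\Omega$.

\begin{proposition}\label{prop:entropy}
Suppose that one of Conditions A, B, C holds.
Each point of $U$ is the center of a disc $V$ for which there is $C_0\ge1$ satisfying
\begin{equation}\label{entropyineq}
-\log|\Omega|\le C_0\,\eps(\Omega)\quad\text{ for all admissible $\Omega\subset V$.}
\end{equation}
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{thm:main}(i)]
By a partition of unity we may assume that $\eta$ is supported in one such disc, and that $\eta\le1$.
Let $E_j\subset\varphi_j(V)$ be measurable, let $\lambda>0$, and suppose that
$F=\{x:\cB(\one_{E_1},\dots,\one_{E_n})(x)>\lambda\}$ has positive measure.
For $x\in F$, the set of $t$ with $(x,t)\in V$ and $\varphi_j(x,t)\in E_j$ for all $j$ has length greater than $\lambda$.
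Retaining its leftmost part of length $\lambda$ produces an admissible set with $|\Omega|=\lambda|F|$.

Let $m=\binom n2-C_0^{-1}\ge2$.
Since $h(\varphi_j(Z))\le\log|E_j|$, \eqref{defeps} and \eqref{entropyineq} give
\[ |\Omega|^m|F|\le C\prod_j|E_j|^{n-1}. \]
Now $(n-1)/m=2/n+b$ for some $b>0$, and $|F|\le C$. Therefore
\begin{equation}\label{gain}
\lambda|F|^2\le C\prod_j|E_j|^{2/n+b}.
\end{equation}
On the other hand, \eqref{basic} gives $\lambda|F|\le C\prod_j|E_j|^{\beta_j}$
whenever $\beta\in[0,1]^n$ and $\sum_j\beta_j=2$.

Put $\alpha_j=1/p_j^0$. If $s>0$ is small, then $1+s<1/q$ and
$\alpha_j=(1-s)\beta_j+2s/n$ for some such $\beta$. Taking a geometric mean with \eqref{gain}, we obtain
$\lambda|F|^{1+s}\le C\prod_j|E_j|^{\alpha_j+sb}$.
Since $\cB(\bff)$ is supported in a fixed bounded set, it follows that
\[ \norm{\cB(\one_{E_1},\dots,\one_{E_n})}_q\le C\prod_j|E_j|^{\alpha_j+sb}. \]
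Finally let $0<p_j^{-1}<\alpha_j+sb$ and $\norm{f_j}_{p_j}=1$. On $\varphi_j(V)$ we have
$|f_j|\le\sum_{k\ge0}2^k\one_{E_{j,k}}$ with $|E_{j,k}|\le C2^{-kp_j}$. Thus
\[ \norm{\cB(\bff)}_q^q\le C\prod_j\sum_{k\ge0}2^{kq(1-p_j(\alpha_j+sb))}\le C.\qedhere \]
\end{proof}

Call an analytic submersion $\psi$, defined near $V$, \emph{compressed} if there is $C<\infty$ such that
\[ h(\psi(Z))\le\tfrac12h(Z)+C\eps\quad\text{ for all admissible $\Omega\subset V$.} \]
This property survives shrinking $V$ and composing $\psi$ with a diffeomorphism.
The identity $2h(\varphi_1(Z))-h(Z)=\Delta_{12}+\Delta_{13}-\Delta_{23}$ shows that $\varphi_1$ is compressed.
By symmetry, so are $\varphi_2,\dots,\varphi_n$.

Proposition~\ref{prop:entropy} rests on two lemmas, whose proofs occupy the next two sections.

\begin{lemma}\label{lemma:field}
Let $(u,v)$ be analytic coordinates near $V$. If $u$, $v$, and $u+v$ are compressed, then
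$\{\theta\in\R:u+\theta v\text{ is compressed}\}$ is a subfield of $\R$.
\end{lemma}

\begin{lemma}\label{lemma:curved}
If there is a curved triple of compressed functions, then \eqref{entropyineq} holds in a smaller concentric disc.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Under Condition A, apply Lemma~\ref{lemma:curved} to $(\varphi_1,\varphi_2,\varphi_3)$.
So assume that $\kappa\equiv0$, and take the coordinates of Lemma~\ref{lemma:flat}.
Then $u$, $v$, and $u+v$ are compressed.

Under Condition C, each $u+\theta_jv$ with $j\ge3$ is compressed.
By Lemma~\ref{lemma:field}, so is $u+\theta_0v$, and hence so is $\varphi_0$. This means that
$-\frac12\log|\Omega|\le-\log|F|+C\eps\le(C+1)\eps$.

Under Condition B we may assume that $\theta_4$ is nonconstant.
If $(u,v,\varphi_4)$ is curved, we are done by Lemma~\ref{lemma:curved}.
Otherwise Lemma~\ref{lemma:flat}, applied to this triple, shows that $\varphi_4$ is locally a diffeomorphic function of
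$a(u)+b(v)$, with $a'b'\ne0$. The function $\chi=a'(u)/b'(v)=1/\theta_4$ is nonconstant.
Interchanging $u$ and $v$ if necessary, assume that $\chi_v\not\equiv0$.

Apply Lemma~\ref{lemma:field} to the coordinates $(u,v)$ and to the coordinates $(a(u),b(v))$.
For $\sigma=\pm1$ and $m\in\Z$, all three functions
\[ u,\qquad u+\sigma v,\qquad a(u)+m\,b(v) \]
are compressed. They are pairwise transverse when $m>\max_V|\chi|$.
The vector fields dual to the differentials of the first two are $D_\sigma=\partial_u-\sigma\partial_v$ and $\sigma\partial_v$.
Hence the curvature of the triple is $\pm\partial_vD_\sigma\log|\chi-\sigma m|$, and it vanishes identically only if
\[ (\chi-\sigma m)\,\partial_vD_\sigma\chi\equiv\chi_v\,D_\sigma\chi. \]
If this holds for two values of $m$, then $\chi_v(\chi_u-\sigma\chi_v)\equiv0$.
That cannot happen for both signs $\sigma$, since $\chi_v\not\equiv0$.
Thus one of these triples is curved, and Lemma~\ref{lemma:curved} applies.
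\end{proof}

\section{Proof of Lemma~\ref{lemma:field}}

The first step is an entropy version of the Balog-Szemer\'edi-Gowers argument with paths of length three, as in \cite{Tao}.
The second is the familiar principle that the dilations nearly preserving an additively structured set behave like a field \cite{BKT}.
The third returns to the original random point $Z$, which is what permits repeated use of the lemma.

For probability densities $\mu,\nu$ on $\R$, the Ruzsa distance is
\[ d(\mu,\nu)=h(P-Q)-\tfrac12h(P)-\tfrac12h(Q), \]
where $P,Q$ are independent with laws $\mu,\nu$. Denote the law of $\theta P$ by $\theta\mu$.
The function $d$ is nonnegative, symmetric, and unchanged when both arguments are dilated by the same nonzero factor.
It satisfies \cite{KMad}
\begin{equation}\label{ruzsa}
d(\mu,\nu)\le d(\mu,\pi)+d(\pi,\nu),\qquad d(\mu,-\nu)\le3d(\mu,\nu).
\end{equation}
We also need the following inequality. If $P$, $Q$, and the pair $(A,B)$ are mutually independent, then
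\begin{equation}\label{noise}
h(A+B+P+Q)\le h(P+Q)+[h(A+P)-h(P)]+[h(B+Q)-h(Q)].
\end{equation}
Indeed, by the data processing inequality,
\begin{align*}
h(A+B+P+Q)-h(P+Q)&=I(A,B;A+B+P+Q)\\
&\le I(A,B;A+P,B+Q)\\
&=h(A+P,B+Q)-h(P)-h(Q).
\end{align*}

Put $X=u(Z)$, $Y=v(Z)$, and $H=\frac12h(Z)$.
The pair $(X,Y)$ has a bounded density of compact support, so all entropies below are finite.
Since $h(X,Y)=2H+O(1)$ and $u,v$ are compressed,
\begin{equation}\label{allH}
h(X),\ h(Y),\ h(X|Y),\ h(Y|X)\ =\ H+O(\eps).
\end{equation}
Let $\mu_y$ be the law of $X$ given $Y=y$, and $\nu_x$ the law of $Y$ given $X=x$.
Given $(X,Y)$, choose $X',Y'$ independently, with laws $\mu_Y,\nu_X$.
Then $(X',Y)$ and $(X,Y')$ are each distributed like $(X,Y)$, and
$h(X,Y,X',Y')=4H+O(\eps)$.

For random densities, write $\mu\sim\nu$ if $\E\,d(\mu,\nu)=O(\eps)$.
By \eqref{ruzsa} this relation is transitive. Implied constants may depend on the real numbers $\theta,\theta'$ that appear.

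\subsection{From compression to invariance}

Let $\theta\ne0$ and let $u+\theta v$ be compressed. Put
\[ T_1=X'+\theta Y,\quad T_2=X+\theta Y,\quad T_3=X+\theta Y',\quad S=T_1-T_2+T_3=X'+\theta Y'. \]
Each $h(T_i)$ is at most $H+O(\eps)$, and $(T_1,T_2,T_3,X')$ is an invertible linear image of $(X,Y,X',Y')$. Hence
\begin{align*}
4H&\le h(T_1,T_2,T_3)+h(X'|S)+O(\eps)\\
&\le3H+h(X',Y')-h(S)+O(\eps)\le5H-h(S)+O(\eps).
\end{align*}
So $h(S|X,Y)\le H+O(\eps)$. By \eqref{allH}, this says that $\mu_Y\sim-\theta\nu_X$.
In particular, taking $\theta=1$,
\begin{equation}\label{edge} \mu_Y\sim-\nu_X. \end{equation}
Dilating \eqref{edge} gives $\theta\mu_Y\sim-\theta\nu_X\sim\mu_Y$. Thus $\theta$ belongs to
\[ \F=\{0\}\cup\{\theta\ne0:\theta\mu_Y\sim\mu_Y\}. \]

\subsection{$\F$ is a field}

By \eqref{edge}, $\mu_Y\sim\mu_Y$ and $\nu_X\sim\nu_X$. So $1\in\F$, and $-1\in\F$ by \eqref{ruzsa}.
Transitivity and dilation invariance show that $\F\setminus\{0\}$ is a multiplicative group.

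Let $\theta,\theta'\in\F$, with $\theta,\theta',\theta+\theta'$ all nonzero.
Let $P_0,P_1,P_2$ be independent with common law $\mu$.
Apply \eqref{noise} with $(A,B,P,Q)=(\theta P_0,\theta'P_0,-P_1,-P_2)$.
Its left side is at least $h((\theta+\theta')P_0-P_1)$, and therefore
\[ d((\theta+\theta')\mu,\mu)\le d(\mu,-\mu)+d(\theta\mu,\mu)+d(\theta'\mu,\mu)+O(1). \]
Setting $\mu=\mu_Y$ and taking expectations shows that $\theta+\theta'\in\F$.

\subsection{From invariance to compression}

Let $0\ne\theta\in\F$ and $\omega=(X',Y')$. By \eqref{allH},
\begin{equation}\label{cheap}
I(X+\theta Y;\omega)\le I(X,Y;\omega)=h(X',Y')-h(X|Y)-h(Y|X)\le C\eps.
\end{equation}
Given $(X,Y,\omega)$, choose $P,Q$ independently, with laws $\mu_{Y'},\nu_{X'}$.
Apply \eqref{noise}, conditionally on $\omega$, to $(X,\theta Y,-P,-\theta Q)$:
\begin{multline*}
h(X+\theta Y|\omega)\le h(P+\theta Q|\omega)\\
+[h(X-P|\omega)-h(P|\omega)]+[h(Y-Q|\omega)-h(Q|\omega)].
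\end{multline*}
Given $Y'$ alone, $X$ and $P$ are independent with law $\mu_{Y'}$.
Since $h(X-P|\omega)\le h(X-P|Y')$ and $h(P|\omega)=h(P|Y')$,
the first bracket is at most $\E\,d(\mu_Y,\mu_Y)=O(\eps)$.
Likewise the second is at most $\E\,d(\nu_X,\nu_X)=O(\eps)$.

Applying \eqref{edge} to the pairs $(X,Y')$, $(X,Y)$, and $(X',Y)$ gives
\[ \mu_{Y'}\sim-\nu_X\sim\mu_Y\sim\theta\mu_Y\sim-\theta\nu_{X'}. \]
So $h(P+\theta Q|\omega)=H+O(\eps)$.
Together with \eqref{cheap}, these bounds give $h(X+\theta Y)\le H+O(\eps)$.
Thus $u+\theta v$ is compressed if and only if $\theta\in\F$. \qed

\section{Proof of Lemma~\ref{lemma:curved}}\label{sec:curved}

\subsection{Two known theorems}

Let $(\psi_1,\psi_2,\psi_3)$ be a curved triple of compressed functions.
Rescale $\psi_1,\psi_2$, use them as coordinates $(a,b)$, and shrink $V$.
We may then assume that $V\subset(0,1)^2$ and that $\psi_3=P(a,b)$,
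where $P$ is analytic and $P_aP_b\ne0$ in a connected neighborhood of $[0,1]^2$.
Curvedness means that
\begin{equation}\label{notspecial} \partial_a\partial_b\log|P_b/P_a|\not\equiv0. \end{equation}
Each map $(\psi_i,\psi_j)$, $i\ne j$, is injective on $[0,1]^2$, with Jacobian comparable to $1$.

By \eqref{notspecial}, every analytic solution of $\sum_jg_j\circ\psi_j=0$ in a connected open set has all $g_j$ constant.
Indeed, otherwise $P_b/P_a=g_2'(b)/g_1'(a)$ in some open set.
Fix $\zeta\in C_0^\infty((0,1)^2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $V$. Put
\[ \cT(f_1,f_2,f_3)=\iint\prod_{j=1}^3(f_j\circ\psi_j)\,\zeta\,da\,db. \]
Under this condition on the solutions $g_j$, the trilinear smoothing inequality (\cite{trilinear}, \cite[Theorem 2.2]{CZ}) states that
\[ |\cT(f_1,f_2,f_3)|\le C\prod_j\norm{f_j}_{W^{r,\sigma}}\quad\text{ for some $r<\infty$ and $\sigma<0$.} \]

Let $\Pi_\delta$ denote averaging over dyadic intervals of length $\delta\le1$.
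Suppose that $|f|\le1$ and that $f$ is supported in a fixed bounded set.
Then $f-\Pi_\delta f$ is bounded, and is the derivative of a compactly supported function of size $O(\delta)$.
Its Littlewood-Paley piece at frequency $2^k$ thus has $L^r$ norm $O(\min(1,2^k\delta))$, so
\begin{equation}\label{negative}
\norm{f-\Pi_\delta f}_{W^{r,\sigma}}\le C\delta^\tau
\end{equation}
for some $\tau\in(0,1)$. For three such functions it follows that
\begin{equation}\label{discretize}
|\cT(f_1,f_2,f_3)-\cT(\Pi_\delta f_1,\Pi_\delta f_2,\Pi_\delta f_3)|\le C\delta^\tau.
\end{equation}

Condition \eqref{notspecial} also shows that $P$ is not of the special form $g_3(g_1(a)+g_2(b))$.
For such $P$, the following is a case of the discretized Elekes-R\'onyai theorem \cite[Theorem 1.18]{RZ}.

\begin{theorem}[Raz and Zahl]\label{thm:RZ}
Let $\frac12\le\alpha<1$. There is $c_1>0$ such that the following holds for all sufficiently small $\delta$.
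Let $A_1,A_2\subset[0,1]$ be unions of $\delta$-intervals with
\[ |A_j\cap J|\le|J|^{1/2}\delta^{1-\alpha-c_1}\quad\text{ for all intervals $J$.} \]
If $G\subset A_1\times A_2$ is a union of $\delta$-squares and $|G|\ge\delta^{2-2\alpha+c_1}$, then
$|P(G)|\ge\delta^{1-\alpha-c_1}$.
\end{theorem}

\subsection{Passage to sets}

Let $\Omega\subset V$ be admissible, and write $|\Omega|=\rho^2$.
Suppose, for a contradiction, that
\begin{equation}\label{contra} \eps\le c_2\log(1/\rho), \end{equation}
where $c_2>0$ is a small constant to be chosen.
Since $\eps\ge1$, this forces $\rho\le e^{-1/c_2}$.
Write $X\lessapprox Y$ to mean $X\le e^{C\eps}Y$.

Let $\pi_j$ be the density of $\psi_j(Z)$, and put
$L_{ij}=-\log\big(\rho^2\,\pi_i(\psi_i(Z))\,\pi_j(\psi_j(Z))\big)$. Then
\[ \E L_{ij}=h(\psi_i(Z))+h(\psi_j(Z))-h(Z)\le C\eps,\qquad
\E e^{-L_{ij}}=\int_\Omega(\pi_i\circ\psi_i)(\pi_j\circ\psi_j)\le C. \]
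Hence $\E|L_{ij}|\le C\eps$. By Markov's inequality, all three $|L_{ij}|$ are $O(\eps)$
on a set $\Omega_1\subset\Omega$ with $|\Omega_1|\ge\frac12|\Omega|$.
On that set, $2\log(\rho\,\pi_1\circ\psi_1)=L_{23}-L_{12}-L_{13}\ge-C\eps$, and likewise for $j=2,3$.
Since $\int\pi_j=1$, we obtain measurable sets $E_j$ with
\begin{equation}\label{sets} \psi_j(\Omega_1)\subset E_j\subset\psi_j(V),\qquad|E_j|\lessapprox\rho. \end{equation}

\subsection{Nonconcentration}

In the rest of this section, areas are measured in the coordinates $(a,b)$. This changes them only by bounded factors.
The variable $\varphi_0(Z)$ is uniform on $F$, and $|F|\ge e^{-\eps}$. Therefore
\begin{equation}\label{frostman} |\Omega\cap Q|\lessapprox\ell\rho^2\quad\text{ for each square $Q$ of side $\ell$.} \end{equation}

Let $J\subset[0,1]$ be a dyadic interval of length $\ell$, and partition $[0,1]$ into dyadic intervals $J_k$ of the same length.
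Let $Q_k=J\times J_k$.
The intervals $P(Q_k)$ have bounded overlap, because $|P_b|$ is bounded below.
Using $(\psi_2,\psi_3)$ as coordinates,
\[ |\Omega_1\cap Q_k|\le C\,|E_2\cap J_k|\,|E_3\cap P(Q_k)|. \]
Take the geometric mean of this bound and \eqref{frostman}, and sum over $k$ by Cauchy-Schwarz. The result is
\begin{equation}\label{strip}
|\Omega_1\cap\psi_1^{-1}(J)|\lessapprox\ell^{1/2}\rho\,|E_2|^{1/2}|E_3|^{1/2}\lessapprox|J|^{1/2}\rho^2.
\end{equation}
This extends to all intervals $J$, and it holds equally for $\psi_2$.

For $j=1,2$, let $E_j'$ be the set of $y\in E_j$ for which $\Omega_1\cap\{\psi_j=y\}$ has length at least $|\Omega_1|/(4|E_j|)$.
Put $E_3'=E_3$. At least half of $\Omega_1$ lies in $E_1'\times E_2'$. With \eqref{sets} and \eqref{strip}, this gives
\begin{equation}\label{pruned}
\cT(\one_{E_1'},\one_{E_2'},\one_{E_3'})\gtrsim\rho^2,\qquad
|E_j'\cap J|\lessapprox|J|^{1/2}\rho\quad(j=1,2).
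\end{equation}

\subsection{Choice of scale}

Let $\delta$ be the power of $2$ in $(\frac12\rho^{3/\tau},\rho^{3/\tau}]$.
Put $\alpha=1-\tau/3$, so that $\rho\asymp\delta^{1-\alpha}$.
Let $g_j=\Pi_\delta\one_{E_j'}$. The error in \eqref{discretize} is $O(\rho^3)$, so
$\cT(g_1,g_2,g_3)\gtrsim\rho^2$ if $c_2$ is small.

For $K\ge1$ and $\{i,j,k\}=\{1,2,3\}$, the region where $g_k\circ\psi_k<1/K$ contributes at most
$CK^{-1}\norm{g_i}_1\norm{g_j}_1\lessapprox K^{-1}\rho^2$ to this integral.
Take $K=e^{C\eps}$ with $C$ large, and let $A_j=\{g_j\ge1/K\}$.
These sets are unions of $\delta$-intervals, $|A_3|\lessapprox\rho$, and
\[ |(A_1\times A_2)\cap P^{-1}(A_3)|\gtrsim\rho^2. \]
For $j=1,2$ and $|J|\ge\delta$, \eqref{pruned} gives
$|A_j\cap J|\le K|E_j'\cap3J|\lessapprox|J|^{1/2}\rho$.
For $|J|<\delta$ the same bound is trivial, since $\delta^{1/2}\le\rho$.

Let $G$ be the union of the dyadic $\delta$-squares in $A_1\times A_2$ that meet $P^{-1}(A_3)$.
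Then $|G|\gtrsim\rho^2$, while $|P(G)|\le C|A_3|\lessapprox\rho$.
If $c_2$ is sufficiently small, then $\delta$ is small and \eqref{contra} makes every factor $e^{C\eps}$ above less than $\delta^{-c_1/2}$.
This contradicts Theorem~\ref{thm:RZ}. So \eqref{contra} fails for every admissible $\Omega$, which is \eqref{entropyineq}. \qed

\section{Curves and the lacunary supremum}

We use the localization argument of \cite{KS}. Let $T$ be a multilinear operator that commutes with integer translations,
and suppose that $T(\bff)$ on $[k,k+1]$ depends only on the restrictions of the $f_j$ to $[k-C,k+C]$.
A bound from $L^\bp$ to $L^{q(\bp)}([0,1])$ then implies a comparable bound from $L^\bp$ to $L^{q(\bp)}(\R)$.
One raises the local bounds to the power $q(\bp)$ and sums over $k$ by H\"older's inequality.

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
Use $s=\gamma_2-\gamma_1$ as parameter, and write $\gamma_3-\gamma_1=\phi(s)$.
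Then $\varphi_3=\varphi_1+\phi(\varphi_2-\varphi_1)$, so
\[ R_3=\frac{\phi'}{1-\phi'}=\frac{\gamma_3'-\gamma_1'}{\gamma_2'-\gamma_3'},\qquad
R_0=-\frac{\gamma_1'}{\gamma_2'},\qquad\kappa=-\frac{d^2}{ds^2}\log|R_3|. \]
Suppose that $\kappa\equiv0$, so that $R_3=be^{as}$.
If $a=0$ then $\phi$ is affine.
If $a\ne0$, integration gives $e^{a\gamma_3}=c(e^{a\gamma_1}+be^{a\gamma_2})$.
Both are excluded, so Condition A holds.
Theorem~\ref{thm:main}(i) with $q=\frac12$ gives a local bound for some $p<\frac32$.
It implies a local bound into $L^{p/3}$, and hence a global one.
The last assertion is Theorem~\ref{thm:barrier}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
First, \eqref{smoothinghyp} implies Condition A. Otherwise, in the coordinates of Lemma~\ref{lemma:flat},
multiply $e^{i\lambda u}$, $e^{i\lambda v}$, $e^{-i\lambda(u+v)}$ by fixed cutoffs.
The left side of \eqref{smoothinghyp} is then positive and independent of $\lambda$, while the right side tends to zero.
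So by Theorem~\ref{thm:main}(i) and localization, $(\frac23,\frac23,\frac23)$ is an interior point of $\cR$.
This proves the final assertion.

The rest is a Calder\'on-Zygmund argument in the manner of \cite{CZ}.
Let $\alpha=(p_j^{-1})$ be an interior point of $\cR$, or a nonzero point of $[0,1)^3$ with a vanishing coordinate.
Let $J=\{j:\alpha_j>0\}$ and $q=q(\bp)$.
We prove by induction on $|J|$ that $\cM$ maps $L^\bp$ to $L^{q,\infty}$.
Linearization and multilinear Marcinkiewicz interpolation \cite{GK} then give the theorem.
By positivity we may take $f_j\equiv1$ for $j\notin J$; these arguments are suppressed below.
If $|J|=1$, then $\cM$ is dominated by the Hardy-Littlewood maximal function, since $\gamma_j'\ne0$.

Suppose that $|J|\ge2$. For $\bfm\in\{0,1,\dots\}^J$ put
\[ T_\bfm(\bff)=B_1\big((f_j-\Pi_{2^{-m_j}}f_j)_{j\in J}\big). \]
We claim that
\begin{equation}\label{decay}
\norm{T_\bfm(\bff)}_q\le C2^{-c\max_jm_j}\prod_{j\in J}\norm{f_j}_{p_j}.
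\end{equation}
Every point of $[0,1]^3$ with a vanishing coordinate belongs to $\cR$, by \eqref{basic}, localization, and interpolation.
Fix $i\ne j$ in $J$, and let $e_i,e_j$ be coordinate vectors. For small $s>0$ we can write
$\alpha=(1-2s)\alpha'+s(e_i+e_j)+s\cdot0$, where $\alpha'\in\cR$ is supported in $J$.
On $[0,1]$, $T_\bfm$ is uniformly bounded at $\alpha'$ into the space with the H\"older exponent, and at $e_i+e_j$ into $L^1$.
By \eqref{smoothinghyp} and \eqref{negative}, it maps bounded functions into $L^1([0,1])$ with norm $O(2^{-\tau\max_jm_j})$.
Multilinear complex interpolation gives the local form of \eqref{decay}, because
$(1-2s)\sum_l\alpha_l'+2s=1/q$. Localization gives \eqref{decay} itself.

Let $f_j$, $j\in J$, be bounded and compactly supported, with $\norm{f_j}_{p_j}=1$. Let $\lambda>0$.
Select the maximal dyadic intervals on which the average of $|f_j|^{p_j}$ exceeds $\lambda^q$.
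Their total length is at most $\lambda^{-q}$. We obtain $f_j=g_j+b_j$ with $b_j=\sum_{k\in\Z}b_j^k$, where
\[ \norm{g_j}_\infty\le C\lambda^{q\alpha_j},\qquad\norm{g_j}_{p_j}\le1,\qquad\sum_k\norm{b_j^k}_{p_j}^{p_j}\le C. \]
Here $b_j^k$ is supported on the selected intervals of length $2^k$, and has mean zero on each of them.

Consider a term of the multilinear expansion that contains some $g_j$.
Bound $g_j$ by its supremum and use the induction hypothesis with $1/q'=1/q-\alpha_j$.
The maximal function of this term exceeds $\lambda$ on a set of measure
$O(\lambda^{-(1-q\alpha_j)q'})=O(\lambda^{-q})$.

One term remains. Discard large fixed dilates of all the selected intervals, at a cost of $O(\lambda^{-q})$.
At the remaining points, intervals longer than $2^k$ do not contribute to $B_{2^k}$. So there,
\[ \cM\big((b_j)_{j\in J}\big)\le\sum_\bfm\sup_k\big|B_{2^k}\big((b_j^{k-m_j})_{j\in J}\big)\big|. \]
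By \eqref{decay}, scaling, and H\"older's inequality in $k$, the $q$-th power of the $L^q$ norm of the summand is at most
\[ C2^{-cq\max_jm_j}\sum_k\prod_{j\in J}\norm{b_j^{k-m_j}}_{p_j}^q\le C2^{-cq\max_jm_j}. \]
The sum over $\bfm$ is therefore $O(1)$ in $L^q$, and Chebyshev's inequality closes the induction.
\end{proof}

\end{document}
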